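# SHARP SPECTRAL GAP ASYMPTOTICS FOR THE ZERO RANGE PROCESS WITH CONSTANT RATE

Claude

*Autonomous unpublished manuscript*

Morris proved that the constant rate zero range process on $\mathbf Z^d/L\mathbf Z^d$ has relaxation time of order $(1+\rho)^2L^2$ at density $\rho$. We find the leading constant and the next term, uniformly in $\rho$. On an arbitrary regular graph, we show that the relaxation time is between 1 and 4 times an explicit multiple of that of a single particle, and that both constants are optimal.

## 1. Introduction.

1.1. *Basic definitions.* Let $P$ be an irreducible symmetric stochastic matrix on a set $V$ of $n\ge2$ vertices. The main example is simple random walk on a connected regular graph. Write $\mathcal C_j$ for the set of *configurations* $\eta\in\{0,1,\dots\}^V$ with $\sum_x\eta_x=j$, and $\chi_x$ for the configuration consisting of one particle at $x$. The *zero range process* (ZRP) with $r\ge1$ particles is the Markov chain on $\mathcal C_r$ that jumps from $\eta$ to $\eta-\chi_x+\chi_z$ at rate $P(x,z)$ whenever $\eta_x>0$. It is reversible for the uniform distribution. We denote its relaxation time (inverse spectral gap) by $\tau_r$ and its density by $\rho=r/n$.

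The number of particles will enter through
$$\kappa=\frac{(n+r)(n+r-1)}{n(n+1)},\qquad p=\frac{r-1}{n+r-1}.$$
These satisfy
$$\frac{\kappa}{(1+\rho)^2}=\frac n{n+1}\Big(1-\frac1{n+r}\Big),\qquad 0\le\frac\rho{1+\rho}-p\le\frac1n.\tag{1}$$

The geometry will enter through a single particle. Put $\Delta=I-P$, $\mathcal D(v)=v\cdot\Delta v$ and $\gamma=1/\tau_1$. Let $\Pi$ be the orthogonal projection onto the space $\mathbf R_0^V$ of vectors with zero sum. Define
$$H_t=e^{-t\Delta}\Pi,\qquad G=\int_0^\infty H_t\,dt,\qquad g=\max_xG(x,x),\qquad\theta=\gamma g+\frac1n.$$
The Green function $G$ has trace at least $\tau_1$ and satisfies $G\preceq\tau_1\Pi$. Hence $1/n\le\gamma g$ and $\theta\le1$. For $v\in\mathbf R_0^V$, Cauchy–Schwarz gives $(\phi\cdot v)^2\le(\phi\cdot G\phi)\mathcal D(v)$ for every $\phi$. In particular,
$$|v|^2\le\tau_1\mathcal D(v),\qquad|v|_\infty^2\le g\,\mathcal D(v).\tag{2}$$

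1.2. *Background, motivation and summary of results.* Landim, Sethuraman and Varadhan [7] obtained a relaxation time of order $L^2$ for zero range processes with rates of linear growth. The constant rate was treated by Morris [9], who showed by coupling and comparison that $\tau_r$ has order $(1+\rho)^2L^2$ on the torus of fixed dimension. Hermon and Salez [4] sharpened the comparison step and deduced that, for every $P$,
$$\kappa\tau_1\le\tau_r\le C\kappa\tau_1,$$
with an unspecified universal constant $C$ inherited from the coupling. The mixing time on the complete graph was found by Merle and Salez [8].

For some related models much more is known. The interchange and exclusion processes have exactly the gap of one particle [2], which bears on the ZRP in dimension one through the usual correspondence with exclusion. Exact reductions to one or two particles also hold for the inclusion process [6] and for stochastic exchange models [3]. The generators in [3, 6] preserve polynomials of each degree, while that of the ZRP does not. Still, one can ask how close $\tau_r$ is to $\kappa\tau_1$. Let
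$$\Lambda(p,\theta)=\tfrac12\Big(1+\theta+\sqrt{(1-\theta)^2+4p\theta}\Big)\le1+\min\big(\theta,\sqrt{p\theta}\big).$$

THEOREM 1. *For every $P$ and every $r\ge1$,*
$$1\le\frac{\tau_r}{\kappa\tau_1}\le\Lambda(p,\theta)^2\le(1+\theta)^2\le4.$$

The lower bound is the one from [4], and it is an equality for $r=1$. The upper bound $\Lambda^2$ is attained in the limit at every density and every integer value of $1/\theta$ (Proposition 11). In particular, 4 is the best constant $C$.

When $\theta$ is small, we can identify the correction to $\kappa\tau_1$. Define
$$\Xi(x,z)=2\int_0^\infty e^{\gamma t}H_t(x,z)^2\,dt,\qquad\tau_*=\max_{\phi\in\mathbf R^V_0,\ |\phi|=1}\phi\cdot(G+p\,\Xi)\phi.$$

THEOREM 2. *There is a universal constant $C$ such that, if $\theta\le1/40$, then for every $r\ge1$,*
$$|\tau_r/\kappa-\tau_*|\le Cp\,\theta^2\tau_1.$$

On the torus, these results refine Morris's theorem as follows.

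COROLLARY 3. *Consider the ZRP on $\mathbf Z^d/L\mathbf Z^d$.*

(a) *For all $d\ge1$, $L\ge2$ and $r\ge1$, with a universal implied constant,*
$$\tau_r=\frac{d\,(1+\rho)^2}{1-\cos(2\pi/L)}\Big(1+O\Big(\frac1{L\sqrt d}\Big)\Big).$$

(b) *For fixed $d$ and $L\to\infty$, uniformly in $r\ge1$,*
$$\frac{\tau_r}{(1+\rho)^2}=\frac{dL^2}{2\pi^2}+\begin{cases}\dfrac{\rho-2}{\rho+1}\,\dfrac L{2\pi^2}+O(1),&d=1,\\[2mm]\dfrac\rho{1+\rho}\,\dfrac2\pi\log L+O(1),&d=2,\\[2mm]\dfrac d6+\dfrac\rho{1+\rho}\,G_d+o(1),&d\ge3.\end{cases}$$
*Here $G_d$ is the expected total number of visits of simple random walk on $\mathbf Z^d$ to its starting point.*

Finally, we determine the asymptotics on all regular graphs other than expanders of bounded degree. The answer exhibits a phase transition. Let
$$\Phi(p,\tau)=\begin{cases}\tau+\dfrac{p\tau}{\tau-1},&\text{if }\tau>1+\sqrt p,\\[2mm](1+\sqrt p)^2,&\text{otherwise.}\end{cases}$$

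THEOREM 4. *Consider a sequence of connected simple regular graphs whose degrees $D$ satisfy $D\tau_1\to\infty$. Then, uniformly in $r\ge1$,*
$$\tau_r=(1+o(1))\,(1+\rho)^2\,\Phi\Big(\frac\rho{1+\rho},\tau_1\Big).$$

For expanders of bounded degree, the bounds of Theorem 1 apply, but we do not obtain an asymptotic formula.

The proofs do not rely on the upper bounds of [4, 9]. We expand a function and its discrete gradient in orthogonal polynomials, and find an identity between the two expansions that involves only adjacent degrees. This reduces the Poincaré inequality for the ZRP to inequalities such as (2).

## 2. Polynomial expansions.

For functions on $\mathcal C_j$ and $x\in V$, define
$$\langle f,h\rangle=\sum_\xi f(\xi)h(\xi),\qquad\langle f,h\rangle_x=\sum_\xi(\xi_x+1)f(\xi)h(\xi),$$
with norms $\|\cdot\|$ and $\|\cdot\|_x$. Introduce the operators
$$T_xf(\xi)=f(\xi+\chi_x),\qquad Af(\xi)=\sum_z(\xi_z+1)f(\xi+\chi_z),\qquad A_x=A+T_x,$$
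$$Rf(\eta)=\sum_z\eta_zf(\eta-\chi_z).$$
The first three send functions on $\mathcal C_j$ to functions on $\mathcal C_{j-1}$, and are zero when $j=0$. The last sends them to functions on $\mathcal C_{j+1}$. The adjoint of $R$ is $A$ for $\langle\cdot,\cdot\rangle$ and $A_x$ for $\langle\cdot,\cdot\rangle_x$. Direct substitution shows that, on functions on $\mathcal C_j$,
$$AR-RA=(2j+n)I,\qquad T_xR-RT_x=I,\qquad A_xT_x=T_xA.\tag{3}$$
Let $\mathcal H_m$ and $\mathcal H_m^x$ be the kernels of $A$ and $A_x$ among functions on $\mathcal C_m$. For a function $h$ on $\mathcal C_m$ and $j\ge m$, put
$$E_jh=\frac{R^{j-m}h}{(j-m)!},\qquad\text{that is,}\qquad E_jh(\xi)=\sum_{k\in\mathcal C_m}h(k)\prod_x\binom{\xi_x}{k_x}.$$
Set $E_jh=0$ if $j<m$. The next lemma is the classical decomposition into multivariate Hahn polynomials; see [5], and see [3, 6] for its role in spectral gap problems.

LEMMA 5. *Every function on $\mathcal C_j$ can be written uniquely as $\sum_{m=0}^jE_jh_m$ with $h_m\in\mathcal H_m$. The terms are orthogonal, and*
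$$\|E_jh_m\|^2=\binom{j+m+n-1}{j-m}\|h_m\|^2.$$
*The same holds with $\mathcal H_m^x$, $\langle\cdot,\cdot\rangle_x$ and $n+1$ in place of $\mathcal H_m$, $\langle\cdot,\cdot\rangle$ and $n$.*

PROOF. The range of $R$ is the orthogonal complement of the kernel of $A$, so an expansion exists by induction on $j$. For $h\in\mathcal H_m$, (3) gives $AR^ih=i(2m+n+i-1)R^{i-1}h$. Moving the factors $R$ across the inner product yields orthogonality and the norm formula, and hence uniqueness. The weighted case is identical, because $A_xR-RA_x=(2j+n+1)I$. $\square$

From now on, $s=r-1$ and $f$ is a function on $\mathcal C_r$ with zero sum. Its *gradient* $F:\mathcal C_s\to\mathbf R_0^V$ has coordinates $F_x=T_xf-\frac1n\sum_zT_zf$. As in [4], grouping the transitions by the configuration of the particles that stay put gives the Dirichlet form and the variational formula
$$\mathcal E(f)=\sum_{\xi\in\mathcal C_s}\mathcal D(F(\xi)),\qquad\tau_r=\max_{f\ne0}\frac{\|f\|^2}{\mathcal E(f)}.\tag{4}$$
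Expand
$$f=\sum_{\ell=1}^rE_r\varphi_\ell,\qquad F_x=\sum_{m=0}^sE_sh_{x,m},\qquad\varphi_\ell\in\mathcal H_\ell,\quad h_{x,m}\in\mathcal H_m.$$
For $0\le m\le s$ and $k\in\mathcal C_m$, define
$$Z_m=\binom{s+m+n-1}{s-m},\qquad y_x(k)=\sqrt{Z_m}\,h_{x,m}(k),\qquad e_m^2=\sum_{k\in\mathcal C_m}\mathcal D(y(k)).$$
We take $h_{x,m}$, $y(k)$ and $e_m$ to be zero when $m>s$. By Lemma 5, each $y(k)$ lies in $\mathbf R_0^V$, and
$$\mathcal E(f)=\sum_me_m^2.\tag{5}$$

The gradient can also be computed from the $\varphi_\ell$. By (3), $T_xE_r\varphi_\ell=E_sT_x\varphi_\ell+E_s\varphi_\ell$. Therefore
$$F_x=\sum_{\ell=1}^rE_sT_x\varphi_\ell+\sum_{\ell=0}^sE_su_\ell\tag{6}$$
for some $u_\ell\in\mathcal H_\ell$ that do not depend on $x$. Set $u_r=0$, and for $1\le\ell\le r$ put
$$c_\ell=\frac{r-\ell}{2\ell+n-1},\qquad w_\ell=\varphi_\ell+c_\ell u_\ell.$$
Let $\pi_x$ denote the $\langle\cdot,\cdot\rangle_x$-orthogonal projection onto the kernel of $A_x$.

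LEMMA 6. *For $0\le m\le s$ and $x\in V$,*
$$T_xw_{m+1}+\pi_xu_m=\pi_x\big(h_{x,m}+c_{m+1}T_xh_{x,m+1}\big).\tag{7}$$

PROOF. Let $h\in\mathcal H_\ell$. Then $A_xh=T_xh$. By (3), $A_xT_xh=0$ and $A_xRT_xh=(2\ell+n-1)T_xh$. Thus
$$h=\pi_xh+\frac{RT_xh}{2\ell+n-1},\tag{8}$$
and so $E_sh=E_s\pi_xh+c_\ell E_sT_xh$, the last term being absent if $\ell=0$. Apply this to the $u_\ell$ in (6) and to the $h_{x,\ell}$. We get two expansions of $F_x$ in the spaces $\mathcal H_m^x$, and by Lemma 5 they agree term by term. $\square$

To take norms in (7), define nonnegative numbers $a_\ell$ $(1\le\ell\le r)$ and $b_\ell$ $(0\le\ell\le s)$ by
$$a_\ell^2=Z_{\ell-1}\|w_\ell\|^2,\qquad b_\ell^2=Z_\ell\,\frac{(\ell+n-1)(2\ell+n)}{(\ell+1)(2\ell+n-1)}\|u_\ell\|^2,$$
and put $b_r=0$. For $0\le m\le s$, let
$$p_m=\frac{(s-m)(2m+n)}{(s+m+n)(2m+n+1)}\le p,$$
$$S_m=\frac1{m+1}\sum_{k\in\mathcal C_m}\sum_x(k_x+1)\big(y_x(k)+\sqrt{p_m}\,y_x(k+\chi_x)\big)^2.$$
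Finally, put $\varepsilon=2p/(n+2)$ and
$$K_\ell=\frac{(r+\ell+n-1)(r+\ell+n-2)}{(2\ell+n-1)(2\ell+n-2)},\qquad K'_\ell=\frac{(r+\ell+n-1)(r-\ell)(\ell+1)}{(2\ell+n-1)(2\ell+n)(\ell+n-1)}.$$
Note that $p_0=pn/(n+1)$, $K_1=\kappa$ and $K_1'=\varepsilon\kappa$.

LEMMA 7. *We have:*

(a) $a_{m+1}^2+b_m^2\le S_m$ *for $0\le m\le s$;*

(b) $\big|\,\|E_r\varphi_\ell\|-\sqrt{K_\ell}\,a_\ell\big|\le\sqrt{K'_\ell}\,b_\ell$ *for $1\le\ell\le r$;*

(c) $\displaystyle\frac{\|f\|^2}\kappa\le(a_1+\sqrt\varepsilon\,b_1)^2+\sum_{\ell=2}^r(a_\ell^2+b_\ell^2)\le\frac{S_0}{1-\varepsilon}+\sum_{m=1}^sS_m.$

PROOF. (a) Write $w=w_{m+1}$ and $u=u_m$. Apply $\sum_x\|\cdot\|_x^2$ to (7). The cross term on the left vanishes, since
$$\sum_x\langle T_xw,\pi_xu\rangle_x=\sum_x\langle T_xw,u\rangle_x=\langle Aw,u\rangle=0.$$
Also $\sum_x\|T_xw\|_x^2=(m+1)\|w\|^2$. By (8) and Lemma 5,
$$\sum_x\|\pi_xu\|_x^2=\Big(m+n-\frac m{2m+n-1}\Big)\|u\|^2=\frac{(m+n-1)(2m+n)}{2m+n-1}\|u\|^2.$$
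So the left side gives $(m+1)(a_{m+1}^2+b_m^2)/Z_m$. On the right, dropping $\pi_x$ can only increase the norm. The result is $(m+1)S_m/Z_m$, because $c_{m+1}^2Z_m/Z_{m+1}=p_m$ for $m<s$, while $c_r=p_s=0$.

(b) Put $B=\binom{r+\ell+n-1}{r-\ell}$, so that $\|E_r\varphi_\ell\|=\sqrt B\,\|w_\ell-c_\ell u_\ell\|$. We have $B/Z_{\ell-1}=K_\ell$, and $B/Z_\ell=(r+\ell+n-1)/(r-\ell)$ if $\ell<r$. Hence $B\|w_\ell\|^2=K_\ell a_\ell^2$ and $Bc_\ell^2\|u_\ell\|^2=K_\ell'b_\ell^2$. Now use the triangle inequality.

(c) Lemma A.1 in the Appendix shows that $K_\ell+K_\ell'\le\kappa$ for $\ell\ge2$. So the first inequality follows from (b) and Cauchy–Schwarz. The second follows from (a) and $(a_1+\sqrt\varepsilon\,b_1)^2\le a_1^2/(1-\varepsilon)+b_1^2$. $\square$

## 3. Comparison with a single particle.

Lemma 7 leads to a criterion that involves only vectors indexed by $V$.

PROPOSITION 8. *Let $\alpha_m,\beta_m$ $(m\ge0)$ and $M$ be nonnegative numbers, all positive except possibly $\beta_0$. Suppose that*
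$$\frac1{\alpha_0}+\frac{p_0}{\beta_1}\le1-\varepsilon,\qquad\frac1{\alpha_m}+\frac p{\beta_{m+1}}\le m+1\quad(m\ge1),\tag{9}$$
*and that for all $m\ge0$ and $v\in\mathbf R_0^V$,*
$$\alpha_m|v|^2+m(\alpha_m+\beta_m)|v|_\infty^2\le M\,\mathcal D(v).\tag{10}$$
*Then $\tau_r\le\kappa M$.*

PROOF. In each term of $S_m$, use
$$(a+\sqrt{p_m}\,b)^2\le\Big(\frac1{\alpha_m}+\frac{p_m}{\beta_{m+1}}\Big)(\alpha_ma^2+\beta_{m+1}b^2).$$
Reindex the terms containing $y_x(k+\chi_x)$ by $k+\chi_x$. Then Lemma 7(c) and (9) give
$$\frac{\|f\|^2}\kappa\le\sum_m\sum_{k\in\mathcal C_m}\sum_x\big(\alpha_m+(\alpha_m+\beta_m)k_x\big)y_x(k)^2.$$
By (10) and (5), this is at most $M\mathcal E(f)$. $\square$

PROOF OF THEOREM 1. Let $\phi$ be an eigenvector of $\Delta$ with eigenvalue $\gamma$, and take $f(\eta)=\phi\cdot\eta$. Then $F\equiv\phi$, and Lemma 5 gives $\|f\|^2/\mathcal E(f)=\kappa\tau_1$. This is the lower bound.

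For the upper bound we may assume $r\ge2$, so that $p>0$. The number $\Lambda=\Lambda(p,\theta)$ satisfies
$$(\Lambda-1)(\Lambda-\theta)=p\theta,\qquad1<\Lambda\le1+\theta.$$
In particular, $\Lambda-1\ge p\theta\ge p/n$. Put $\vartheta=\gamma g=\theta-1/n$, and choose
$$\alpha_m=\frac{\Lambda^2}{1+\Lambda m},\qquad\beta_m=\frac{\Lambda-\vartheta}\vartheta\,\alpha_m.$$
By (2), condition (10) holds with $M=\Lambda^2\tau_1$.

To check (9), let $\lambda=p\vartheta/(\Lambda-\vartheta)$. Since $\Lambda-1=p\theta/(\Lambda-\theta)$,
$$\Lambda-1-\lambda=\frac{p\Lambda}{n(\Lambda-\theta)(\Lambda-\vartheta)}\ge\frac{p\Lambda}{n+1}.\tag{11}$$
In particular $\lambda\le\Lambda-1$, which gives
$$\frac1{\alpha_m}+\frac p{\beta_{m+1}}=\frac{1+\Lambda m+\lambda(1+\Lambda(m+1))}{\Lambda^2}\le m+1.$$
The first condition in (9) reads $1+\frac n{n+1}\lambda(1+\Lambda)\le\Lambda^2(1-\varepsilon)$. By (11), it holds provided $(\Lambda^2-1)/(n+1)$ is at least
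$$\frac{2p\Lambda^2}{n+2}-\frac{np\Lambda(1+\Lambda)}{(n+1)^2}=\frac{p\Lambda(\Lambda-1)}{n+2}+\frac{p\Lambda(1+\Lambda)}{(n+1)^2(n+2)}.$$
The first term on the right is at most $\Lambda(\Lambda-1)/(n+1)$. Since $\Lambda\le2$ and $(n+1)(n+2)\ge6n$, the second is at most $p/(n(n+1))\le(\Lambda-1)/(n+1)$. These bounds add up to $(\Lambda^2-1)/(n+1)$, so Proposition 8 applies. $\square$

## 4. The second-order term.

Theorem 2 is trivial for $r=1$, so assume $r\ge2$. In this section $C$ denotes a universal constant that may change from line to line. For matrices, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the Hilbert–Schmidt norm and inner product.

We need a closer look at the linear part of the gradient, which is described by the matrix $Y(x,z)=y_x(\chi_z)$. Its rows and columns sum to zero. Write $\operatorname{diag}Y$ for the vector of its diagonal entries. Put $\Delta'=\Delta-\frac\gamma2\Pi$ and
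$$\bar e^{\,2}=\langle Y,\Delta'Y\rangle=e_1^2-\frac\gamma2\|Y\|^2,\qquad\text{so that}\qquad\frac\gamma2\|Y\|^2\le\frac12e_1^2\le\bar e^{\,2}.\tag{12}$$

LEMMA 9. *We have*
$$a_1=\big|\Pi\big(y(0)+\sqrt{p_0}\operatorname{diag}Y\big)\big|,\qquad b_1^2+\|Y-Y^{\mathsf T}\|^2\le16g\Big(\frac{e_1^2}n+e_2^2\Big).$$
*If $e_2=0$, then $a_2^2\ge\frac12\|Y\|^2$.*

PROOF. For $m=0$, identity (7) says that $\sqrt{Z_0}\,(w_1(\chi_x)+u_0)=y_x(0)+\sqrt{p_0}\,Y(x,x)$. Since $\sum_xw_1(\chi_x)=0$, the first claim follows.

Next take $m=1$ in (7), multiply by $\sqrt{Z_1}$ and evaluate at $\chi_z$. By (8),
$$X(x,z)+U_z-\frac{U_x}{n+1}=Y(x,z)+N(x,z),\tag{13}$$
where $X(x,z)=\sqrt{Z_1}\,w_2(\chi_x+\chi_z)$, $U_z=\sqrt{Z_1}\,u_1(\chi_z)$ and
$$N(x,z)=\sqrt{p_1}\,y_x(\chi_x+\chi_z)-\frac{Y(x,x)}{n+1}.$$
As $X$ is symmetric, $N-N^{\mathsf T}$ is the difference between the matrix $\big(\frac{n+2}{n+1}(U_z-U_x)\big)_{x,z}$ and $Y-Y^{\mathsf T}$. These two matrices are orthogonal, and $U\in\mathbf R_0^V$. Therefore
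$$2n|U|^2+\|Y-Y^{\mathsf T}\|^2\le4\|N\|^2.$$
Now $b_1^2\le2n|U|^2$, and (2) gives $\|N\|^2\le4ge_2^2+2ge_1^2/n$. This proves the second claim.

If $e_2=0$, then (13) gives $\Pi X\Pi=Y$. Hence $a_2^2\ge\frac12\|X\|^2\ge\frac12\|Y\|^2$. $\square$

For $\phi\in\mathbf R_0^V$, let $M_\phi$ be the diagonal matrix with entries $\phi_x$, and define
$$W=W_\phi=\int_0^\infty e^{\gamma t}H_tM_\phi H_t\,dt,\qquad\Upsilon(\phi)=\|W\Delta-\Delta W\|^2.$$
The matrix $W$ is symmetric with zero row sums, and $\Delta'W+W\Delta'=\Pi M_\phi\Pi$. Consequently,
$$\phi\cdot\Xi\phi=2\langle M_\phi,W\rangle=4\langle W,\Delta'W\rangle\ge0.\tag{14}$$

LEMMA 10. *For $\phi\in\mathbf R_0^V$,*
$$\phi\cdot\Xi\phi\le2g|\phi|^2,\qquad\Upsilon(\phi)\le|\phi|^2,\qquad\Upsilon(\phi)\le2g\,\mathcal D(\phi)+\frac2n|\phi|^2.$$
*In particular, $\tau_1\le\tau_*\le\tau_1+2pg$.*

PROOF. The symmetric matrix $\Xi$ has nonnegative entries, and its row sums are $2\int_0^\infty e^{\gamma t}H_{2t}(x,x)\,dt\le2G(x,x)$. This gives the first bound.

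Take an orthonormal eigenbasis of $\Delta$ on $\mathbf R_0^V$, with eigenvalues $\gamma_i$, and let $m_{ij}$ be the entries of $M_\phi$ in this basis. Then
$$\Upsilon(\phi)=\sum_{i,j}m_{ij}^2\frac{(\gamma_i-\gamma_j)^2}{(\gamma_i+\gamma_j-\gamma)^2}.$$
Since $\gamma_i+\gamma_j-\gamma\ge\max(\gamma_i,\gamma_j)$, each fraction is at most 1, which gives the second bound. Each fraction is also at most $\gamma_i/\gamma_j+\gamma_j/\gamma_i-2$, so
$$\Upsilon(\phi)\le2\operatorname{tr}(M_\phi\Delta M_\phi G)-2\operatorname{tr}(M_\phi\Pi M_\phi\Pi).$$
The second trace equals $(1-2/n)|\phi|^2$. Because $\Delta G=\Pi$, the first equals
$$\Big(1-\frac1n\Big)|\phi|^2+\frac12\sum_{x,z}P(x,z)G(x,z)(\phi_x-\phi_z)^2.$$
The third bound now follows from $G(x,z)\le g$. $\square$

PROOF OF THEOREM 2. Since $g\le\theta\tau_1$, it suffices to bound the error by $Cpg\theta$.

*Upper bound.* The triangle inequality and (2) give
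$$\sqrt{S_m}\le\Big(\frac{\tau_1+gm}{m+1}\Big)^{1/2}e_m+\sqrt g\,e_{m+1},\qquad\sqrt{S_1}\le\Big(\frac{\|Y\|^2+ge_1^2}2\Big)^{1/2}+\sqrt g\,e_2.$$
We square these using $(a+b)^2\le(1+\delta)a^2+(1+\delta^{-1})b^2$, with $\delta=1/2$ for $m\ge2$ and $\delta=8\theta$ for $m=1$. This yields
$$S_m\le\Big(\frac{\tau_1}2+2g\Big)e_m^2+3ge_{m+1}^2\quad(m\ge2),\qquad S_1\le\frac12\|Y\|^2+9\theta\tau_1e_1^2+\Big(g+\frac{\tau_1}8\Big)e_2^2.$$
Put $\hat e^2=\theta e_1^2+e_2^2$ and $Q=e_0^2+(1-20\theta)\bar e^{\,2}+\frac14\hat e^2$. Using $\theta\le1/40$ and (12), we obtain
$$\gamma\sum_{m=1}^sS_m\le\frac\gamma2\|Y\|^2+9\theta e_1^2+\frac34e_2^2+\sum_{m\ge3}e_m^2\le\mathcal E(f)-Q.\tag{15}$$

By Lemma 9, there is a unit vector $\phi\in\mathbf R_0^V$ with $a_1=\phi\cdot y(0)+\sqrt{p_0}\,\langle M_\phi,Y\rangle$. For $W=W_\phi$, the matrix $W\Delta-\Delta W$ is antisymmetric, so
$$\langle M_\phi,Y\rangle=2\langle\Delta'W,Y\rangle+\tfrac12\langle W\Delta-\Delta W,\,Y-Y^{\mathsf T}\rangle.$$
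By (14) and Lemma 9, it follows that
$$a_1+\sqrt\varepsilon\,b_1\le\sqrt{\phi\cdot G\phi}\;e_0+\sqrt{p\,\phi\cdot\Xi\phi}\;\bar e+\big(2\sqrt{pg\Upsilon(\phi)}+4\sqrt{2pg\theta}\big)\hat e.$$
Let $J$ be the maximum of $\phi\cdot(G+p\Xi)\phi+32pg\Upsilon(\phi)$ over unit vectors in $\mathbf R_0^V$. Cauchy–Schwarz and the first bound of Lemma 10 give
$$(a_1+\sqrt\varepsilon\,b_1)^2\le(J+Cpg\theta)Q.$$
Since $J\ge\tau_1$, combining this with (15) and Lemma 7(a),(c) shows that $\tau_r/\kappa\le J+Cpg\theta$.

Now let $\phi$ attain $J$. Write $\phi=\phi'+\phi''$, where $\phi'$ is its component in the eigenspaces of $\Delta$ with eigenvalue at most $2\gamma$. By Lemma 10,
$$\tau_1\le J\le\tau_1\big(1-\tfrac12|\phi''|^2\big)+34g,$$
so $\Upsilon(\phi'')\le|\phi''|^2\le68\theta$. The same lemma gives $\Upsilon(\phi')\le4\theta$. Hence $\Upsilon(\phi)\le C\theta$, and $J\le\tau_*+Cpg\theta$.

*Lower bound.* Let $\phi$ attain $\tau_*$, and put $v=G\phi/\sqrt{Z_0}$ and $B=2\sqrt{p/Z_1}\,W_\phi$. Take
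$$f(\eta)=v\cdot\eta+\tfrac12\,\eta\cdot B\eta-\tfrac12\sum_xB(x,x)\eta_x+\text{const},$$
with the constant chosen so that $f$ has zero sum. Its gradient is $F(\xi)=v+B\xi$. Thus $y(0)=G\phi$, $Y=2\sqrt p\,W_\phi$ and $e_m=0$ for $m\ge2$. By (14), $\bar e^{\,2}=p\,\phi\cdot\Xi\phi\le2pg$. So (12) gives
$$\mathcal E(f)=\tau_*+\frac\gamma2\|Y\|^2,\qquad\gamma\|Y\|^2\le e_1^2\le4pg.$$
By Lemma 9,
$$a_1\ge\phi\cdot G\phi+\sqrt{pp_0}\,\phi\cdot\Xi\phi\ge\tau_*-\frac{2pg}n,\qquad\sqrt\varepsilon\,b_1\le\frac{Cpg}n,\qquad a_2^2\ge\frac12\|Y\|^2.$$
We have $b_2=0$, by Lemma 7(a) if $r>2$ and by definition if $r=2$. Also $K_2\ge(1-4/n)\kappa$. Applying Lemma 7(b) with $\ell=1,2$, and then $\tau_*\le\tau_1+2pg$, we get
$$\frac{\|f\|^2}\kappa\ge\tau_*^2+\frac12\|Y\|^2-\frac{Cpg\tau_1}n\ge\tau_*\mathcal E(f)-Cpg\theta\tau_1.$$
Dividing by $\mathcal E(f)\ge\tau_1$ finishes the proof. $\square$

## 5. The ZRP on the torus.

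PROOF OF COROLLARY 3. Here $n=L^d$. The eigenvalues of $\Delta$ are
$$\gamma_k=\frac1d\sum_{i=1}^d\Big(1-\cos\frac{2\pi k_i}L\Big),\qquad k\in\mathbf Z^d/L\mathbf Z^d,$$
so $\tau_1=d/(1-\cos(2\pi/L))$. Lemma A.2 gives $\theta=O(1/(L\sqrt d))$. Part (a) follows from Theorem 1 and (1).

Both $G$ and $\Xi$ are convolution operators. At a frequency $j\ne0$, their eigenvalues are $1/\gamma_j$ and
$$\sigma_j=\frac2n\sum_{k\ne0,j}\frac1{\gamma_k+\gamma_{k-j}-\gamma}\le2g.$$
If $j$ is plus or minus a coordinate vector, then $\gamma_j=\gamma$, and by symmetry $\sigma_j$ has a common value $\sigma$. Every other nonzero $j$ has $\gamma_j\ge2\gamma$. So once $\theta\le1/40$, we have $\tau_*=\tau_1+p\sigma$, and Theorem 2 gives
$$\tau_r=\kappa\big(\tau_1+p\sigma+O(p\theta^2\tau_1)\big).\tag{16}$$

Fix $d$, and represent $k$ in $(-L/2,L/2]^d$, so that $\gamma_k$ has order $|k|^2/L^2$. Then $g=\frac1n\sum_{k\ne0}\gamma_k^{-1}$ is $O(L)$, $O(\log L)$ or $O(1)$, according as $d=1$, $d=2$ or $d\ge3$. Since $\theta\le2\gamma g$, the error term in (16) is correspondingly $O(1)$, $O(L^{-2}\log^2L)$ or $O(L^{-2})$. Moreover,
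$$\tau_1=\frac{dL^2}{2\pi^2}+\frac d6+O(L^{-2}).$$
It remains to evaluate $\sigma$. Note that its denominators are at least $\gamma_k$.

*Case $d=1$.* With $\alpha=\pi/L$, we have $\gamma_k+\gamma_{k-1}-\gamma=4\cos\alpha\,\sin(k\alpha)\sin((k-1)\alpha)$. Therefore
$$\sigma=\frac2L\sum_{k=2}^{L-1}\frac{\cot((k-1)\alpha)-\cot(k\alpha)}{4\cos\alpha\sin\alpha}=\frac{2\tau_1}L.$$
By (1) and (16),
$$\frac{\tau_r}{(1+\rho)^2}=\tau_1\Big(1-\frac1L-\frac1{(1+\rho)L}+\frac{2\rho}{(1+\rho)L}\Big)+O(1),$$
which is the stated formula.

*Case $d=2$.* The $k$th summand equals $\frac{L^2}{2\pi^2|k|^2}\big(1+O(|k|^{-1}+|k|^2L^{-2})\big)$. Hence
$$\sigma=\frac1{\pi^2}\sum_{k\ne0}|k|^{-2}+O(1)=\frac2\pi\log L+O(1).$$

*Case $d\ge3$.* The terms with $|k|\le\delta L$ contribute $O(\delta^{d-2})$ to $\sigma$. The others form a Riemann sum, up to $o(1)$. Letting $L\to\infty$ and then $\delta\to0$ gives
$$\sigma\to\int_{[0,1]^d}\Big(1-\frac1d\sum_i\cos2\pi u_i\Big)^{-1}du=G_d.$$

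In the last two cases, (1) shows that replacing $\kappa$ by $(1+\rho)^2$ and $p$ by $\rho/(1+\rho)$ changes the expression for $\tau_r/(1+\rho)^2$ by $O(L^{2-d})$. This proves (b). $\square$

## 6. Regular graphs and optimality.

We first record the limiting occupation numbers. Let $\eta$ and $\xi$ be uniform on $\mathcal C_r$ and $\mathcal C_s$. For $k\in\mathcal C_j$ with $j\le r$,
$$\mathbf P(\eta_x\ge k_x\text{ for all }x)=\frac{|\mathcal C_{r-j}|}{|\mathcal C_r|}=\prod_{i=0}^{j-1}\frac{r-i}{n+r-1-i}.$$
Suppose that $n\to\infty$ and $p\to\bar p>0$. If $\bar p<1$, any fixed number of coordinates of $\eta$ converge in law to independent geometric variables $X$, with $\mathbf P(X\ge j)=\bar p^{\,j}$. If $\bar p=1$, these coordinates divided by $\rho$ converge to independent standard exponentials. The same is true of $\xi$. Below we write $\psi'(j)=\psi(j+1)-\psi(j)$.

PROOF OF THEOREM 4. Let $r$ vary arbitrarily along the sequence. The hypothesis forces $n\to\infty$, so $\kappa\sim(1+\rho)^2$. Since $\operatorname{tr}\Delta=n$, we have $\tau_1\ge1-1/n$. Passing to subsequences, we may assume that $\tau_1\to\bar\tau\in[1,\infty]$ and $p\to\bar p\in[0,1]$.

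If $\bar\tau=\infty$, then $\theta\to0$ by Lemma A.2. In this case, and also when $\bar p=0$, Theorem 1 gives $\tau_r\sim\kappa\tau_1$, while $\Phi\sim\tau_1$. So assume that $\bar\tau<\infty$ and $\bar p>0$. Then $D\to\infty$. As $\Phi$ is continuous, we must show that $\tau_r/\kappa\to\Phi(\bar p,\bar\tau)$.

*Upper bound.* Put $t=\max(\tau_1,1+\sqrt p)$ and $c=t-1$, so that $\Phi(p,\tau_1)=t(1+p/c)$. Given $v\in\mathbf R_0^V$ and $z\in V$, let $v'$ be $v$ with its $z$-coordinate set to zero. Then
$$\mathcal D(v)=v_z^2+\mathcal D(v')-2v_z(Pv)_z,$$
$$t\,\mathcal D(v')\ge|\Pi v'|^2=|v|^2-\Big(1+\frac1n\Big)v_z^2,\qquad|(Pv)_z|\le\frac{|v|}{\sqrt D}.$$
It follows that
$$|v|^2+cv_z^2\le t\,\mathcal D(v)+\frac{3t}{\sqrt D}|v|^2\le t\Big(1+\frac{3t}{\sqrt D}\Big)\mathcal D(v).$$
Set $\omega=(1+p/c)/(1-\varepsilon)$. Choose $\alpha_m=\omega/(m+1)$, $\beta_0=0$ and $\beta_m=\omega c/m$ for $m\ge1$. Then (9) holds, and the left side of (10) is at most $\omega(|v|^2+c|v|_\infty^2)$. Proposition 8 yields
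$$\frac{\tau_r}\kappa\le\frac{1+3t/\sqrt D}{1-\varepsilon}\,\Phi(p,\tau_1)\longrightarrow\Phi(\bar p,\bar\tau).$$

*Lower bound.* Let $\phi$ be a unit eigenvector of $\Delta$ with eigenvalue $\gamma$, and use $f(\eta)=\sum_x\phi_x\psi(\eta_x)$ in (4). By exchangeability, for any $x\ne z$,
$$\tau_r\ge\frac{n+r-1}r\cdot\frac{\mathbf E[\psi(\eta_x)^2]-\mathbf E[\psi(\eta_x)\psi(\eta_z)]}{\mathbf E[\psi'(\xi_x)^2]-(1-\gamma)\mathbf E[\psi'(\xi_x)\psi'(\xi_z)]}.$$
If $\bar p<1$, take $\psi(j)=\zeta^{j\wedge N}$ with $1<\zeta<\bar p^{-1/2}$, and put $b=(\zeta-1)/(1-\bar p\zeta)$. For geometric $X$ we have $\operatorname{Var}(\zeta^X)=\bar pb^2\,\mathbf E\zeta^{2X}$. Also $(1-\bar p)/(1-\bar p\zeta)=1+\bar pb$. Letting $n\to\infty$ and then $N\to\infty$, we obtain
$$\liminf\frac{\tau_r}\kappa\ge\frac{\bar\tau(1+\bar pb)^2}{1+(\bar\tau-1)\bar pb^2}.\tag{17}$$
If $\bar p=1$, take $\psi(j)=\exp\big(a((j/\rho)\wedge N)\big)$ with $0<a<1/2$, and put $b=a/(1-a)$. For exponential $X$ we have $\operatorname{Var}(e^{aX})=b^2\,\mathbf Ee^{2aX}$, and the same limits give (17).

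In both cases $b$ can be any number in $(0,\bar p^{-1/2})$. As $b$ increases to $1/\max(\bar\tau-1,\sqrt{\bar p})$, the right side of (17) tends to $\Phi(\bar p,\bar\tau)$. $\square$

PROPOSITION 11. *Fix an integer $m\ge1$ and $\bar p\in(0,1)$. There is a sequence of ZRPs with $\theta\to1/m$, $p\to\bar p$ and*
$$\frac{\tau_r}{\kappa\tau_1}\to\Lambda(\bar p,1/m)^2.$$

PROOF. Let $n\to\infty$ through multiples of $m$, and choose $r$ so that $p\to\bar p$. For $m=1$, apply Theorem 4 to the complete graph.

For $m\ge2$, divide $V$ into blocks of size $m$. Let the particle jump to a uniform vertex of $V$ with probability $1/n$, and to a uniform vertex of its own block otherwise. Then $\tau_1=n$ and $\theta=1/m+(1-1/m)/n$.

Fix a block $B$; its indicator satisfies $\mathcal D(\mathbf 1_B)\le m/n$. Use the centered version of $\psi(\sum_{x\in B}\eta_x)$ in (4). For bounded nonconstant $\psi$, this gives
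$$\liminf\frac{\tau_r}{\kappa\tau_1}\ge\frac{(1-\bar p)^2\operatorname{Var}\psi(X)}{m\bar p\;\mathbf E[\psi'(X)^2]},\tag{18}$$
where $X$ is now a sum of $m$ independent geometric variables. By truncation, (18) extends to all nonconstant square-integrable $\psi$. The denominator is the Dirichlet form of the birth and death chain with birth rate $m\bar p$ and death rate $mj/(j+m-1)$ at $j$. This chain has bounded rates and is reversible for the law of $X$.

By the intermediate value theorem, some $\zeta\in(1,\bar p^{-1/2})$ satisfies $m(1-1/\zeta)=1-\bar p\zeta$. The function
$$\psi(j)=\zeta^j\Big(j+m-\frac\zeta{\zeta-1}\Big)$$
is square-integrable, and $\psi'(j)=(\zeta-1)\zeta^j(j+m)$. The generator therefore maps $\psi$ to
$$m(\zeta-1)\zeta^{j-1}\big(\bar p\zeta(j+m)-j\big)=-(1-\bar p\zeta)^2\psi(j).$$
So the right side of (18) equals $\Lambda^2$, where $\Lambda=(1-\bar p)/(1-\bar p\zeta)>1$. The equation for $\zeta$ gives $\Lambda-1=\bar p\zeta/m$ and $\Lambda-1/m=1/\zeta$. Their product is $\bar p/m$, so $\Lambda=\Lambda(\bar p,1/m)$. Theorem 1 supplies the matching upper bound. $\square$

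## APPENDIX

We first check the inequality between coefficients needed for Lemma 7.

LEMMA A.1. *For $2\le\ell\le r$, we have $K_\ell+K_\ell'\le\kappa$.*

PROOF. With $j=r-\ell$, we can write $K_\ell+K'_\ell=(1+ja)(1+jb)$, where $a=\frac1{2\ell+n-1}\le\frac1{n+3}$ and
$$b=\frac1{2\ell+n-2}+\frac{\ell+1}{(2\ell+n)(\ell+n-1)}\le\frac{2\ell+n}{(2\ell+n-2)(\ell+n-1)}\le\frac{n+4}{(n+1)(n+2)}.$$
Since $n(n+4)\le(n+2)(n+3)$, we get $ab\le\frac1{n(n+1)}$. Since $\frac2{(n+1)(n+2)}\le\frac3{n(n+3)}$, we get $a+b\le\frac1n+\frac1{n+1}$. As $j\le s$, it follows that
$$(1+ja)(1+jb)\le\Big(1+\frac sn\Big)\Big(1+\frac s{n+1}\Big)=\kappa.\qquad\square$$

Up to the constant, the last lemma is a hitting time bound of Oliveira and Peres [10]. We include a short proof.

LEMMA A.2. *On a connected simple regular graph, $g\le8\sqrt{\tau_1}$. Consequently, $\theta\le16/\sqrt{\tau_1}$.*

PROOF. Let $D$ be the degree. Fix $z$ and put $v=G(\cdot,z)/G(z,z)$, so that $v\in\mathbf R_0^V$, $v_z=1$ and $\mathcal D(v)=1/G(z,z)$. Let $z=x_0,\dots,x_\ell$ be a shortest path to the set $\{v\le1/2\}$. Cauchy–Schwarz along this path gives $\mathcal D(v)\ge1/(4D\ell)$.

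If $\ell\ge2$, the neighborhoods of the vertices $x_{3i}$ with $3i\le\ell-2$ are disjoint and lie in $\{v>1/2\}$. There are $\lfloor(\ell+1)/3\rfloor\ge\ell/4$ of them, so $|v|^2\ge D\ell/16$.

Suppose that $\ell=1$. If $v>1/2$ on at least half of the neighbors of $z$, then $|v|^2\ge D/8$. Otherwise $\mathcal D(v)\ge1/8$, while $|v|^2\ge1$.

In all cases $1/64\le|v|^2\mathcal D(v)\le\tau_1\mathcal D(v)^2$, so $G(z,z)\le8\sqrt{\tau_1}$. Finally, $\theta\le2\gamma g$. $\square$
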